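# Beating Graph Search for Almost All Reachability and Distance Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a directed graph with $n$ vertices and $m$ edges, a reachability or distance query can be answered by a graph search in $O(m)$ time, or by a lookup in a table of size $n^2$.

In this paper, we show that *every* digraph admits something better than both on almost all queries. Our first data structure is built in $O(m^{1+\epsilon})$ time and returns the exact distance between a random pair of vertices of an unweighted digraph in $m/2^{\Omega(\sqrt{\log m})}$ expected time. In the cell-probe model, the same space gives polynomial savings, even with edge weights. Our second data structure relies on thin matrix products and decides reachability for $p\le n$ pairs with random sources in $O(mp^{0.9965})$ expected total time. On sparse graphs this is truly subquadratic for $p=n$, which the $k$-Cycle Hypothesis rules out for worst-case pairs.

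## 1 Introduction

An oracle is a data structure that preprocesses a graph so that later questions about it can be answered without a new search. Oracles for reachability and distances are used in databases, program analysis and route planning. Strong guarantees are known for restricted graph classes and for approximate distances in undirected graphs. In this paper, we consider exact answers in arbitrary directed graphs.

For a sparse digraph there are two obvious solutions: store the graph and search it, or store all $n^2$ answers. Pătraşcu [Pat11] asked whether one can do better. Goldstein, Kopelowitz, Lewenstein and Porat [GKLP17] conjectured that every reachability oracle needs essentially quadratic space or linear query time.

The same barrier surrounds the transitive reduction of Aho, Garey and Ullman [AGU72], which for an acyclic graph asks one reachability-type question per edge. Goranci, Karczmarz, Momeni and Parotsidis [GKMP25] maintain it under updates in near-linear amortized time. They name two obstacles to further progress: no truly subquadratic static algorithm for sparse graphs, and no oracle with truly subquadratic space and truly sublinear query time.

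In practice, oracles of almost-linear size are fast on most queries. A standard technique prunes the search using distances from a few *landmarks* [GH05]. Eden, Indyk and Xu [EIX22] proved that $k$ random landmarks leave $O(n/k)$ superfluous scanned vertices on average. Each scanned vertex is compared with all $k$ landmarks, however, so the running time remains linear.

We show how to make these comparisons cheaper. This gives provable speedups for arbitrary graphs, with averaging only over the query.

### 1.1 Our results

Let $\mu$ and $\nu$ be arbitrary distributions on the vertices from which we can sample. A *random query* is a pair $(s,t)\sim\mu\times\nu$, for example a uniformly random pair. Our data structures accept all queries, and only their running times depend on the distribution.

**Almost-linear preprocessing.** Our main result beats breadth-first search by more than any polylogarithmic factor.

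**Theorem 1.1.** *There is a constant $c>0$ such that the following holds. Given an unweighted digraph and an integer $2\le k\le m^{1/5}$, one can build a data structure in $\tilde O(mk^3)$ time and space that, with high probability,*

1. *returns the exact distance for every query, and*
2. *answers a random query in $\tilde O\big(m/2^{c\sqrt{\log k}}\big)$ expected time.*

For any fixed $\epsilon>0$, taking $k$ to be a small power of $m$ gives $O(m^{1+\epsilon})$ preprocessing and $m/2^{\Omega(\sqrt{\log m})}$ expected query time. By Markov's inequality, a bound of the same form holds for all but a $2^{-\Omega(\sqrt{\log m})}$ fraction of the pairs.

If only memory accesses are counted, the savings are polynomial.

**Theorem 1.2.** *Given a digraph with positive integer weights bounded by $n^{O(1)}$ and a fixed $0<\epsilon\le 3/5$, there is a cell-probe data structure of $\tilde O(m^{1+\epsilon})$ words that, with high probability, returns the exact distance for every query and answers a random query with $\tilde O(m^{1-\epsilon/9})$ expected probes.*

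**Polynomial savings in time.** When the possible targets are known in advance, we obtain polynomial savings on the word RAM. The preprocessing is also polynomially faster than one search per target.

**Theorem 1.3.** *Given a digraph and a list $T$ of $p\le n$ targets, one can build in $O(mp^{0.9965})$ time a data structure that always decides correctly whether $s$ reaches $t\in T$. For every $t\in T$ and $s\sim\mu$, the expected query time is $O(m/p^{0.03})$.*

**Corollary 1.4.**

1. *Reachability for $p\le n$ pairs, with arbitrary targets and each source distributed according to $\mu$, can be decided in $O(mp^{0.9965})$ expected time.*
2. *An unweighted digraph can be preprocessed in $\tilde O(mn^{0.999})$ time so that, for every $t$ and $s\sim\mu$, the distance from $s$ to $t$ is returned in $\tilde O(m/n^{0.001})$ expected time. All answers are correct with high probability.*

Item 1 covers, for instance, a random matching between any two given lists of vertices.

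We do not obtain a truly subquadratic algorithm for transitive reduction, nor these bounds for worst-case pairs. For Corollary 1.4, either extension would have a major consequence. The $k$-Cycle Hypothesis [LVW18, AHR+19] states that for every $\epsilon>0$ there is a constant $q$ such that directed $q$-cycles cannot be detected in $O(m^{2-\epsilon})$ time.

To see the connection, apply color coding so that all edges go from a class $V_i$ to $V_{i+1\bmod q}$. Redirect the edges entering each $v\in V_0$ to a new copy $v'$. A $q$-cycle exists iff some $v$ reaches $v'$. Equivalently, after all edges $vv'$ are added, one of them is redundant. Corollary 1.4 shows that this hardness is confined to a vanishing fraction of the pairs, in every graph.

### 1.2 Related work

Fast exact queries have been proved under structural assumptions, such as small highway dimension [AFGW10], and in random graph models [ZYG19]. In general sparse graphs, hub labels may need $n/2^{O(\sqrt{\log n})}$ entries per vertex [KUV19]. Worst-case lists of pairs were studied by Dalirrooyfard, Jin, Vassilevska Williams and Wein [DJVW22].

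Our work builds on three earlier ideas.

- The search is the landmark version of A* [GH05]. The bound on the number of vertices it scans follows [EIX22], the closest earlier analysis.
- The filter in Section 5 adapts the online Boolean matrix-vector algorithm of Larsen and Williams [LW17], in which other queries certify most matrix entries as irrelevant. As in their work, the remaining entries are listed by the polynomial method of [AWY15].
- Section 6 uses the data structure of Alman and Vassilevska Williams [AV26] as a black box.

Our contribution is to evaluate landmark bounds at sublinear cost on the few, adaptively chosen vertices that a search meets, while keeping the answers exact.

### 1.3 Organization

Section 2 fixes notation, and Section 3 gives an overview. Section 4 reduces distance queries to the evaluation of landmark bounds. Section 5 proves Theorems 1.1 and 1.2, and Section 6 proves Theorem 1.3 and Corollary 1.4. Appendix A deals with ties between paths.

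## 2 Preliminaries

**Graph theory.** Let $G=(V,E)$ be a simple digraph. We assume $m\ge n$; otherwise read $m+n$ for $m$. We write $x\to y$ if $x$ reaches $y$, which includes $x=y$. The *volume* of $X\subseteq V$ is
$$\operatorname{vol}(X)=\sum_{v\in X}\big(1+\deg^+(v)+\deg^-(v)\big),$$
so $\operatorname{vol}(V)\le 3m$. To sample *by volume* is to choose $v$ with probability $\operatorname{vol}(\{v\})/\operatorname{vol}(V)$.

Words have $O(\log n)$ bits, and $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.

**Sampling.** Throughout, $\lambda=C\ln n$ for a sufficiently large constant $C$. We use the following lemma three times.

**Lemma 2.1.** *Let $f$ be a real function on a finite probability space, and let $\omega_1,\dots,\omega_a$ be independent samples. With probability at least $1-e^{-\lambda}$ over the samples,*
$$\Pr_\omega\big[f(\omega)>\max_i f(\omega_i)\big]\le\lambda/a .$$

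*Proof.* Assume $\lambda\le a$, since otherwise there is nothing to prove. Let $\theta$ be the largest value of $f$ with $\Pr[f\ge\theta]\ge\lambda/a$. Then $\Pr[f>\theta]<\lambda/a$. The probability that all samples have $f<\theta$ is at most $(1-\lambda/a)^a\le e^{-\lambda}$. ∎

**Matrix multiplication.** We need two results on thin products.

**Theorem 2.2** ([Cop82]; see also [Wil18]). *An $N\times N^{0.17}$ matrix and an $N^{0.17}\times N$ matrix over $\mathbb F_2$ can be multiplied in $N^2\operatorname{polylog}N$ time.*

**Theorem 2.3** ([AV26, Theorem 3]). *Let $N\ge D^{18}$, and let $X\in\mathbb Z^{N\times D}$ and $Y\in\mathbb Z^{D\times N}$ have entries of absolute value $N^{O(1)}$. After deterministic preprocessing in $O(N^2/D^{0.063})$ time, any entry of $XY$ can be computed in $O(D^{0.437})$ time.*

## 3 Technical overview

### 3.1 Landmarks

For landmarks $\ell_1,\dots,\ell_k$, the triangle inequality shows that the *potential*
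$$\pi_t(v)=\max_j\big(d(\ell_j,t)-d(\ell_j,v)\big)$$
is at most $d(v,t)$. Apart from ties, a search from $s$ needs to expand $v$ only if $d(s,v)+\pi_t(v)<d(s,t)$. This inequality says that $s$ has a larger value of $d(\cdot,t)-d(\cdot,v)$ than every landmark. If $s$ and the landmarks come from the same distribution, this happens with probability about $1/k$.

We thus need about $m/k$ potentials, and we must compute each in much less than $k$ time.

### 3.2 Almost-linear preprocessing

We apply the same principle a second time, now to the target. We sample $r$ *reference targets* and estimate their potentials in advance. A landmark can then matter for $(v,t)$ only if it is on a short stored list, or if $t$ beats all reference targets in a certain comparison. The latter has probability about $1/r$.

Crucially, the comparison does not involve the entry $d(\ell_j,v)$. It is a dominance test between an $r$-dimensional vector for $v$ and one for $\ell_j$. In the cell-probe model, we can therefore find the relevant entries without reading the others.

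On the word RAM, we list the dominating pairs for many vertices at once, which is efficient for $r=2^{\Theta(\sqrt{\log k})}$. The batches are the layers of a breadth-first search. This is why Theorem 1.1 concerns unweighted graphs.

### 3.3 Polynomial savings

For reachability, suppose that $\ell_j\to v$ and that few vertices lie between $\ell_j$ and $t$. After listing those vertices, we know whether $v\to t$. The number of such landmarks for $(v,t)$ is an entry of a thin matrix product, so Theorem 2.3 applies. Pairs with many vertices between them are found by sampling.

## 4 Reductions

In this section, we reduce distance queries to the evaluation of potentials. Let $G$ have positive integer weights $w$ bounded by $n^{O(1)}$. Fix $2\le k\le m^{1/5}$ and put $h=\lceil m/k^3\rceil$.

**The metric.** Add a vertex $z$, with edges to and from every vertex, each of weight $n\max_e w(e)$. Then replace every weight $w(e)$ by $\Gamma w(e)+\xi_e$. Here the $\xi_e$ are independent and uniform in $\{1,\dots,\Xi\}$, where $\Xi$ is a sufficiently large polynomial in $n$, and $\Gamma=n\Xi+1$.

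Let $d$ be the resulting distance, which is always finite. For $s,t\in V$, the number $\lfloor d(s,t)/\Gamma\rfloor$ is the original distance if $s\to t$, and is $2n\max_e w(e)$ otherwise. It therefore suffices to compute $d(s,t)$.

Appendix A proves the following.

**Lemma 4.1.** *With high probability, every shortest path $P(x,y)$ is unique, and the following holds for all $s,t,\ell,v\in V$. If $d(s,t)-d(s,v)=d(\ell,t)-d(\ell,v)$ and $v\notin P(s,t)$, then some vertex $x\neq v$ lies on all of $P(s,v)$, $P(s,t)$ and $P(\ell,t)$.*

**Initialization.** Sample landmarks $\ell_1,\dots,\ell_k\sim\mu$ independently, and store their shortest-path trees and distances. Define $\pi_t$ as in Section 3.1. Sample a set $H$ of $\lceil3\lambda k^3\rceil$ *hubs* by volume, and store all distances to and from $H\cup\{z\}$. This takes $\tilde O(mk^3)$ time and space.

Put
$$A(s,t)=\{u\in V:\ d(s,u)+\pi_t(u)<d(s,t)\}.$$
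With high probability, the conclusion of Lemma 4.1 and the following two properties hold. We assume them from now on.

- **(H)** Every shortest path that avoids $z$ and has volume greater than $h$ contains a hub.
- **(L)** For all $u,t\in V$, we have $\Pr_{s\sim\mu}[u\in A(s,t)]\le\lambda/k$.

Property (H) is the standard hitting-set argument [UY91]: each hub hits such a path with probability at least $1/(3k^3)$. Property (L) is Lemma 2.1 for $f(x)=d(x,t)-d(x,u)$, with a union bound.

In the next lemma, "cost" means either time or probes.

**Lemma 4.2.** *Suppose that, after a setup of cost $\tilde O(k^2)$ for the target $t$, we can evaluate $\pi_t$ on any set $B\subseteq V$ at cost at most $\alpha+\sum_{v\in B}\gamma_t(v)$. Suppose further that*

1. *$\alpha=0$, or $G$ is unweighted and $\alpha=\tilde O(k^2)$;*
2. *$\gamma_t(v)=\tilde O(k^2)$ for all $t,v$, and $\mathbb E_{t\sim\nu}[\gamma_t(v)]\le\bar\gamma$ for all $v$.*

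*Then every query is answered correctly, and a random query has expected cost $\tilde O\big((m/k)(1+\bar\gamma)\big)$.*

*Proof.* Given $(s,t)$, first compute
$$U=\min_{x\in H\cup\{z\}}\big(d(s,x)+d(x,t)\big)\ \ge\ d(s,t).$$
If $d(s,t)<U$, then $P(s,t)$ avoids $H\cup\{z\}$. By (H), it then has volume at most $h$, and so fewer than $h$ edges.

Next, for each landmark $\ell_j$, *mark* $t$ and the vertices on the last $h$ edges of $P(\ell_j,t)$. For each marked vertex $x$ we know $d(x,t)=d(\ell_j,t)-d(\ell_j,x)$. These steps cost $\tilde O(k^3+kh)=\tilde O(m/k)$.

For an integer $\Delta<U$, the procedure **Search**$(\Delta)$ runs Dijkstra's algorithm from $s$, using only the edges of $G$. When a vertex $v$ is settled with label $g(v)$, it acts as follows.

- If $v$ is marked and $g(v)+d(v,t)\le\Delta$, it stops with *success*.
- If $v$ is unmarked, its label comes from a path with fewer than $h$ edges, and $g(v)+\pi_t(v)\le\Delta$, it *expands* $v$, that is, it relaxes the edges leaving $v$.
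- Otherwise it discards $v$.

The search *fails* if the queue becomes empty.

<u>Correctness:</u> Success exhibits a walk of length at most $\Delta$. Conversely, suppose $d(s,t)\le\Delta<U$. Every vertex $v$ of $P(s,t)$ satisfies $d(s,v)+\pi_t(v)\le d(s,t)\le\Delta$. By induction along this path, its vertices are settled with exact labels and expanded until the first marked one is reached, unless the search has already succeeded. At that marked vertex it succeeds. Hence Search$(\Delta)$ succeeds iff $d(s,t)\le\Delta$.

We find $d(s,t)$ by binary search, aborting any run whose cost exceeds a budget $\beta$. Start with $\mathit{lo}=-1$ and $\mathit{hi}=U$. A failed run sets $\mathit{lo}=\Delta$. A successful or aborted run sets $\mathit{hi}=\Delta$.

When $\mathit{hi}=\mathit{lo}+1$, we return $\mathit{hi}$ if it equals $U$ or was set by a successful run. In that case $\mathit{lo}<d(s,t)\le\mathit{hi}$, so the answer is correct. Otherwise we double $\beta$ and repeat, starting from $\beta=1$.

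<u>Query time:</u> Let $\Delta^*=\min\{d(s,t),U-1\}$. Let $P^*$ be the vertex set of $P(s,t)$ if $d(s,t)<U$, and let it be empty otherwise. We claim that a run with $\Delta\le\Delta^*$ expands only vertices of $A(s,t)\cup P^*$.

An expanded vertex $v$ satisfies
$$d(s,v)+\pi_t(v)\le g(v)+\pi_t(v)\le\Delta\le d(s,t).$$
If $v\notin A(s,t)$, equality holds throughout. Thus $d(s,t)<U$, the label $g(v)$ is exact, and $d(s,t)-d(s,v)=d(\ell_j,t)-d(\ell_j,v)$ for some $j$.

Suppose also that $v\notin P^*$, and take the vertex $x$ given by Lemma 4.1. The path $P(x,t)$ is a suffix of both $P(s,t)$ and $P(\ell_j,t)$. It has fewer than $h$ edges, so $x$ is marked. On the other hand, the exact label of $v$ comes from the unique path $P(s,v)$, so $x$ was expanded. Marked vertices are never expanded, which proves the claim.

If $\alpha=0$, we evaluate potentials one at a time. If $G$ is unweighted, the search settles vertices in layers according to their number of edges from $s$. Expanding a vertex cannot change a label in its own layer, so we evaluate the potentials of each layer together. There are at most $h+1$ layers.

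Since $\operatorname{vol}(P^*)\le h$, every run with $\Delta\le\Delta^*$ costs at most
$$W(s,t)=\tilde O\Big(hk^2+\operatorname{vol}(A(s,t))+\sum_{uv\in E,\ u\in A(s,t)}\gamma_t(v)\Big).$$

Once $\beta\ge W(s,t)$, every run with $\Delta<d(s,t)$ fails, and no run with $\Delta\ge d(s,t)$ fails. The binary search then ends with $\mathit{hi}=d(s,t)$. Either this value equals $U$, or it equals $\Delta^*$ and its run succeeds. The whole query therefore costs $\tilde O(m/k+W(s,t))$.

Finally, $hk^2=O(m/k)$. For fixed $t$, property (L) bounds the expectation over $s$ of the other two terms by
$$\frac{\lambda}{k}\Big(3m+\sum_{uv\in E}\gamma_t(v)\Big).$$
Taking the expectation over $t$ completes the proof. ∎

The correctness argument used only the inequality $\pi_t(v)\le d(v,t)$. Underestimating a potential can thus affect the running time, but not the answer.

## 5 Data Structures with Almost-Linear Preprocessing

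We describe the filter and the cell-probe structure in Section 5.1, and the word-RAM implementation in Section 5.2.

### 5.1 A combinatorial filter

Fix an integer $1\le r\le\lceil k^{1/3}\rceil$. Sample $\lceil k/r\rceil$ indices independently and uniformly from $[k]$, and call the resulting set $J$. Define the *rough potential*
$$\rho_y(v)=\max_{j\in J}\big(d(\ell_j,y)-d(\ell_j,v)\big).$$

Independently, sample reference targets $t_1,\dots,t_r\sim\nu$. For every $v\in V$ and $i\in[r]$, store $\rho_{t_i}(v)$ and the list
$$L_i(v)=\{j\in[k]:\ d(\ell_j,t_i)-d(\ell_j,v)>\rho_{t_i}(v)\}.$$
This takes $O(nkr)$ time and space.

For a query target $t$, define vectors $x_v,y_j\in\mathbb Z^r$ by
$$x_{v,i}=\rho_t(v)-\rho_{t_i}(v),\qquad y_{j,i}=d(\ell_j,t)-d(\ell_j,t_i).$$
Call $j$ a *candidate* for $v$ if $x_{v,i}<y_{j,i}$ for all $i\in[r]$. Let $c_t(v)\le k$ be the number of candidates.

**Lemma 5.1.** *The maximum defining $\pi_t(v)$ is attained by an index that lies in $J$, lies in some $L_i(v)$, or is a candidate for $v$.*

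*Proof.* If $\pi_t(v)=\rho_t(v)$, an index in $J$ attains it. Otherwise let $j$ attain $\pi_t(v)>\rho_t(v)$, and suppose that $j$ lies in no $L_i(v)$. Then, for every $i$,
$$d(\ell_j,t)-\rho_t(v)\ >\ d(\ell_j,v)\ \ge\ d(\ell_j,t_i)-\rho_{t_i}(v).$$
Rearranging gives $y_{j,i}>x_{v,i}$. ∎

**Lemma 5.2.** *With high probability, $|L_i(v)|\le\lambda r$ and $\mathbb E_{t\sim\nu}[c_t(v)]\le\lambda k/r$ for all $i$ and $v$.*

*Proof.* For the first bound, fix the landmarks and the reference targets. Apply Lemma 2.1 to the function $f(j)=d(\ell_j,t_i)-d(\ell_j,v)$ on $[k]$, with the samples that form $J$. This gives $|L_i(v)|\le k\lambda/\lceil k/r\rceil\le\lambda r$.

For the second bound, fix the landmarks and $J$. The index $j$ is a candidate for $v$ exactly when $f(t)>\max_i f(t_i)$, where $f(y)=d(\ell_j,y)-\rho_y(v)$. By Lemma 2.1, this event has probability at most $\lambda/r$ over $t$. Sum over $j$, and take a union bound over all applications of the lemma. ∎

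*Proof of Theorem 1.2.* Take $k=\lfloor m^{\epsilon/3}\rfloor$ and $r=\lceil k^{1/3}\rceil$. The space is $\tilde O(m^{1+\epsilon})$. As the setup for $t$, read all $d(\ell_j,t)$ and $d(\ell_j,t_i)$, which determine the vectors $y_j$.

To evaluate $\pi_t(v)$, read the entries $d(\ell_j,v)$ for $j\in J$ and the values $\rho_{t_i}(v)$. These determine $x_v$, and hence the candidates, with no further probes. Then read the lists $L_i(v)$, and the entries $d(\ell_j,v)$ for all listed indices and all candidates. By Lemma 5.1, this determines $\pi_t(v)$.

The number of probes is
$$\gamma_t(v)=O\big(k/r+\lambda r^2+c_t(v)\big).$$
By Lemma 5.2, we may apply Lemma 4.2 with $\alpha=0$ and $\bar\gamma=\tilde O(k^{2/3})$. The expected number of probes is $\tilde O(m/k^{1/3})=\tilde O(m^{1-\epsilon/9})$. ∎

### 5.2 Listing the candidates

On the word RAM, testing every index for candidacy is too slow. The following lemma replaces this step.

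**Lemma 5.3.** *There is a constant $c_0>0$ such that the following holds for all sufficiently large $k$ and $r=\lfloor2^{c_0\sqrt{\log k}}\rfloor$. Given the vectors $y_1,\dots,y_k$ and the vectors $x_v$ for a set $B$ of at most $k$ vertices, one can, with high probability, list a superset of all candidate pairs $(v,j)\in B\times[k]$ in time*
$$\tilde O\Big(k^2/\sqrt r+\sqrt r\sum_{v\in B}c_t(v)\Big).$$

*Proof.* We first relax the comparisons so that they have low rank. For each $i$, sort the indices $j$ by $y_{j,i}$. Split them into at most $r^2$ consecutive buckets, each of size at most $\lceil k/r^2\rceil$.

Let $f_i(v,j)=1$ if the largest value in the bucket of $j$ is at most $x_{v,i}$, and let $f_i(v,j)=0$ otherwise. Call $(v,j)$ *admissible* if $f_i(v,j)=0$ for all $i$.

Every candidate pair is admissible. If an admissible pair is not a candidate pair, then for some $i$ the bucket of $j$ contains both a value at most $x_{v,i}$ and a value above it. There is at most one such bucket for each $(v,i)$. Thus $v$ belongs to at most $c_t(v)+O(k/r)$ admissible pairs. Moreover,
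$$f_i(v,j)=\sum_{\text{buckets }K}\Big[\max_{j'\in K}y_{j',i}\le x_{v,i}\Big]\cdot[j\in K],$$
which is an explicit factorization of rank at most $r^2$.

Put $b=\lceil r^{1/4}\rceil$ and $e=\lceil2\log_2 b\rceil+4$. Choose independent uniform bits $\sigma_{a,i}$, and define over $\mathbb F_2$
$$Q(v,j)=\prod_{a=1}^{e}\Big(1+\sum_{i=1}^r\sigma_{a,i}f_i(v,j)\Big).$$
For an admissible pair, $Q(v,j)=1$. For any other pair, $Q(v,j)=1$ with probability $2^{-e}$.

Expanding the product gives $Q(v,j)=\langle\phi(v),\psi(j)\rangle$, with explicit vectors of dimension
$$R=(r^3+1)^e=2^{O(1+\log^2r)}.$$
Choose $c_0$ so that $R\le k^{0.1}$ for all large $k$.

Partition both $B$ and $[k]$ into groups of at most $b$ elements. A *block* is a product $B'\times K'$ of two groups. Choose independent uniform bits $\eta_v$ and $\zeta_j$, and compute for every block the bit
$$\sum_{(v,j)\in B'\times K'}\eta_v\zeta_jQ(v,j)=\Big\langle\sum_{v\in B'}\eta_v\phi(v),\ \sum_{j\in K'}\zeta_j\psi(j)\Big\rangle .$$
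All these bits form one product of a $\lceil k/b\rceil\times R$ matrix and an $R\times\lceil k/b\rceil$ matrix. For large $k$ we have $R\le(k/b)^{0.17}$. By Theorem 2.2, the product takes $\tilde O(k^2/b^2)$ time, which also covers the construction of the factors.

If a block contains an admissible pair, its bit is a nonzero bilinear form in $\eta$ and $\zeta$. It then equals $1$ with probability at least $1/4$. Otherwise it equals $1$ with probability at most $b^22^{-e}\le1/16$.

Repeat the experiment $O(\log n)$ times with fresh randomness, and select the blocks whose bit is $1$ in more than an eighth of the trials. By Chernoff bounds, with high probability these are exactly the blocks containing an admissible pair.

Output all pairs in the selected blocks. Their number is at most $b^2\sum_{v\in B}\big(c_t(v)+O(k/r)\big)$. Since $b^2=\Theta(\sqrt r)$, the time bound follows. ∎

*Proof of Theorem 1.1.* For bounded $k$, breadth-first search suffices. Otherwise, use the structure of Section 5.1 with $r$ as in Lemma 5.3. The preprocessing time and space are $\tilde O(mk^3)$.

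To evaluate $\pi_t$ on a set $B$, compute $\rho_t(v)$ and $x_v$ for each $v\in B$. Split $B$ into $\lceil|B|/k\rceil$ parts of size at most $k$, and apply Lemma 5.3 to each. Then maximize $d(\ell_j,t)-d(\ell_j,v)$ over $J$, the lists $L_i(v)$, and the listed pairs.

<u>Correctness:</u> The computed value never exceeds $\pi_t(v)$, so the answers are correct whenever the preprocessing succeeds. If the listing also succeeds, the value equals $\pi_t(v)$ by Lemma 5.1.

<u>Query time:</u> When the listing succeeds, the evaluation meets the assumptions of Lemma 4.2 with
$$\alpha=\tilde O(k^2),\qquad \gamma_t(v)=\tilde O\big(k/\sqrt r+\sqrt r\,c_t(v)\big).$$
Lemma 5.2 gives $\bar\gamma=\tilde O(k/\sqrt r)$. The expected query time is therefore $\tilde O(m/\sqrt r)$.

To account for failures of the listing, interleave the query with an ordinary breadth-first search. A failure then costs $O(m)$ time and has probability at most $1/m$. The theorem follows with $c=c_0/2$. ∎

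## 6 An Algebraic Data Structure for Reachability

In this section, we prove Theorem 1.3. Put $k=\lfloor p^{1/18}\rfloor$ and $h=\lceil m/k^2\rceil$. Define the *interval*
$$I(x,t)=\{v:\ x\to v\text{ and }v\to t\}.$$
Call $x$ *light for $t$* if $\operatorname{vol}(I(x,t))\le h$. In particular, a vertex that does not reach $t$ is light for $t$.

### 6.1 The data structure

Sample landmarks $\ell_1,\dots,\ell_k\sim\mu$ independently, and store their sets of descendants. Independently, sample $\lceil3k^2\ln k\rceil$ hubs by volume, and store their ancestors and descendants.

If $\ell_j\to t$, a backward search from $t$ restricted to the descendants of $\ell_j$ visits exactly $I(\ell_j,t)$. We stop this search as soon as the volume of the discovered vertices exceeds $h$. In $O(h)$ time, we thus decide whether $\ell_j$ is light for $t$, and list its interval if it is.

Form the $0/1$ matrices
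$$X[v,j]=[\ell_j\to v],\qquad Y[j,t]=[\ell_j\text{ is light for }t]\qquad(v\in V,\ j\in[k],\ t\in T).$$
Split $X$ into $\lceil n/p\rceil$ blocks of $p$ rows, padding with zeros. Apply Theorem 2.3 to each block and $Y$, with $N=p$ and $D=k$.

Since $p\ge k^{18}$ and $m\ge n\ge p$, the preprocessing time is
$$O\big(mk^3+pkh+np/k^{0.063}\big)=O\big(mp/k^{0.063}\big)=O(mp^{0.9965}).$$

### 6.2 Queries

Given $(s,t)$, answer *yes* if some hub $x$ satisfies $s\to x\to t$. Otherwise, mark $t$ and the intervals $I(\ell_j,t)$ of all landmarks that are light for $t$. Then search from $s$, treating each visited vertex $v$ as follows.

1. If $v$ is marked, answer *yes*.
2. Otherwise, if $(XY)[v,t]>0$, discard $v$.
3. Otherwise, expand $v$ by visiting its out-neighbors.

Answer *no* if the search runs out of vertices.

*Proof of Theorem 1.3.*

<u>Correctness:</u> Every marked vertex reaches $t$, so each *yes* is correct. A discarded vertex $v$ is reachable from a light landmark $\ell_j$ and lies outside $I(\ell_j,t)$. It therefore does not reach $t$. Hence no vertex of an $s$–$t$ path is discarded, and the search finds a marked vertex whenever $s\to t$.

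<u>Query time:</u> Checking the hubs and marking take $O(k^3+kh)=O(m/k)$ time. By Theorem 2.3, the search takes $O(k^{0.437})$ time per visited vertex. It remains to bound the expected volume of the expanded vertices.

If $s$ is not light for $t$, each hub lies in $I(s,t)$ with probability at least $1/(3k^2)$. The search is then started with probability at most $1/k$. This case contributes $O(m/k)$ to the expected volume.

For the other case, fix $v$ and put
$$\Sigma=\{x:\ x\to v\text{ and }x\text{ is light for }t\}.$$
This set depends only on $G$, $v$ and $t$. If $s$ is light for $t$ and $v$ is expanded, then $s\in\Sigma$ and no landmark lies in $\Sigma$. This event has probability
$$\mu(\Sigma)\big(1-\mu(\Sigma)\big)^k\le\frac1{k+1}.$$
Summing over $v$ again gives expected volume $O(m/k)$.

The expected query time is therefore $O(m/k^{0.563})=O(m/p^{0.03})$. ∎

### 6.3 Batches and distances

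*Proof of Corollary 1.4.* For item 1, build the structure of Theorem 1.3 for the given targets, using fresh randomness. Then ask the $p$ queries and apply linearity of expectation.

For item 2, put $L=\lceil n^{0.001}\rceil$. Sample $\lceil\lambda n/L\rceil$ vertices uniformly, and store the distances to and from them. With high probability, the sample meets a shortest path between every pair at finite distance greater than $L$. This takes $\tilde O(mn/L)$ time and handles all such pairs in $\tilde O(n/L)$ time per query.

For shorter distances, form a graph on $V\times\{0,\dots,L\}$. It has an edge from $(u,i)$ to $(v,i+1)$ whenever $uv\in E$ or $u=v$. Then $(s,0)$ reaches $(t,i)$ iff the distance from $s$ to $t$ is at most $i$.

Apply Theorem 1.3 to this graph, with all its vertices as targets and with $\mu$ placed on layer $0$. The preprocessing takes $O\big(mL(nL)^{0.9965}\big)=O(mn^{0.999})$ time.

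A distance query tries all $i\le L$, in $O(mL^2/n^{0.03})$ expected time. It returns the smaller of the first successful $i$ and the shortest length through a sampled vertex. Both are infinite if $s$ does not reach $t$. The total expected time is $\tilde O(m/n^{0.001})$. ∎

## A Generic Weights

*Proof of Lemma 4.1.* We use the isolation argument of [MVV87], with multiplicities as in [KS01]. Let $E^+$ be the edge set after adding $z$. Fix a nonempty family $\mathcal F\subseteq\{0,1,2\}^{E^+}$, and give each vector its total perturbed weight.

Fix an edge $e$ and all perturbations other than $\xi_e$. For $i\in\{0,1,2\}$, the least weight of a vector with multiplicity $i$ at $e$, if there is one, is an affine function of $\xi_e$ with slope $i$. Two such functions agree for at most one value of $\xi_e$. So two minimizers differ at $e$ with probability at most $3/\Xi$. Hence $\mathcal F$ has a unique minimizer except with probability at most $3|E^+|/\Xi$.

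Apply this to the family of simple $x$–$y$ paths, for every pair $x,y$. Also apply it, for every $s,t,\ell,v$, to the family consisting of

- all sums of a simple $s$–$t$ path and a simple $\ell$–$v$ path, and
- all sums of a simple $s$–$v$ path and a simple $\ell$–$t$ path.

There are $O(n^4)$ families, so for a sufficiently large polynomial $\Xi$ all of them have unique minimizers with high probability.

Now suppose that $d(s,t)+d(\ell,v)=d(s,v)+d(\ell,t)$. Then both corresponding sums of shortest paths are minimizers. Thus, as multisets of edges,
$$P(s,t)\uplus P(\ell,v)=P(s,v)\uplus P(\ell,t).$$

By uniqueness, $P(s,t)$ and $P(s,v)$ intersect in a common prefix. Let $x$ be its last vertex. Since $v\notin P(s,t)$, we have $x\ne v$.

If $x=t$, then $x\in P(\ell,t)$. Otherwise, the edge leaving $x$ on $P(s,t)$ is not on $P(s,v)$. By the multiset identity it lies on $P(\ell,t)$, and so does $x$. ∎
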